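\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newcommand{\ggo}{\mathfrak{g}}
\newcommand{\hg}{\mathfrak{h}}
\newcommand{\mg}{\mathfrak{m}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\lb}{[\cdot,\cdot]}
\newcommand{\Gl}{\mathrm{GL}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ker}{Ker}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Convergence of the Chern-Ricci flow on Lie groups]{On the convergence of the Chern-Ricci flow on Lie groups: a direct proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Lauret and Rodr\'\i guez Valencia describing the Chern-Ricci solitons which arise as rescaled limits of left-invariant Chern-Ricci flow solutions. The limit Lie algebra is read off from a four-term expansion of the Lie bracket, and the maps realizing the pointed (or Cheeger-Gromov) convergence are given by one explicit formula. No compactness theorem is used, so there is no need to pass to a subsequence.
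\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{intro}

A curve $\omega(t)$ of hermitian metrics on a complex manifold solves the {\it Chern-Ricci flow} (CRF) if
$$
\frac{\partial}{\partial t}\omega=-2p,
$$
where $p$ is the Chern-Ricci form of $\omega(t)$ (see \cite{Gll,TW}). We consider left-invariant solutions on a simply connected Lie group $G$, with Lie algebra $\ggo$ and a left-invariant complex structure $J$. All left-invariant hermitian metrics on $(G,J)$ share one Chern-Ricci form. Writing it as $p=\omega_0(P_0\cdot,\cdot)$, the solution through $\omega_0$ is the segment $\omega(t)=\omega_0((I-2tP_0)\cdot,\cdot)$, defined on the interval $(T_-,T_+)$ where $I-2tP_0>0$.

Although the solution is explicit, it degenerates at the ends of this interval, and its rescaled limits may live on a different Lie group. The main result of Lauret and Rodr\'\i guez Valencia \cite[Section 1 and Proposition 5.7]{LR} identifies these limits. Forward in time, it says the following.

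\begin{itemize}
\item Suppose that $T_+=\infty$ and that $\mg=\Ker P_0$ is an abelian ideal, and put $\hg=\mg^\perp$. Then $\omega(t)/(2t+1)$ has as a pointed limit a Chern-Ricci soliton with Lie algebra $\hg\ltimes\mg$, $\mg$ abelian, whose Chern-Ricci operator is $-I$ on $\hg$ and $0$ on $\mg$.

\item Suppose that $T_+<\infty$ and that the top eigenspace $\hg$ of $P_0$ is a subalgebra, and put $\mg=\hg^\perp$. Then the same holds for $\omega(t)/(T_+-t)$, with $\tfrac12I$ in place of $-I$.
\end{itemize}

The proof in \cite{LR} examines the structure constants along the bracket flow case by case, and relies on three further results. Limits of rescaled bracket flow solutions are solitons \cite[Section 7.1]{L2}; solitons with $p\neq0$ are semidirect products \cite[Proposition 8.2]{L2}; and convergence of brackets implies pointed subconvergence \cite[Corollary 6.20]{L1}. The last one rests on a bound for the Lie injectivity radius and on the Cheeger-Gromov compactness theorem. The bracket flow argument was later extended to homogeneous spaces in \cite{L3}.

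Our proof uses none of these results. Up to a factor which converges in $\Gl(\ggo)$, the rescaled flow just dilates $\mg$ and fixes $\hg$. Under this dilation the bracket is a Laurent polynomial with four terms, and each of the two hypotheses says exactly that the divergent terms vanish. The constant term is visibly a semidirect product. For the pointed convergence, we pull back the Maurer-Cartan form of $G$ by
$$
(x,X)\longmapsto s(x)\exp(rX), \qquad x\in H,\quad X\in\mg,
$$
where $s:H\to G$ is a section of $G\to G/\exp\mg$ in the first case and the inclusion of a subgroup in the second.

The ingredients have a history. Dilating a complement of a subalgebra is the contraction of In\"on\"u and Wigner \cite{IW}, and for a subgroup $H$ the above maps are the contraction maps used in representation theory by Dooley and Rice \cite{DR}. The closest argument for the CRF that we know of is due to Fusi and Vezzoni \cite[Section 4]{FV}. They treat the universal covers of Oeljeklaus-Toma manifolds, where $\ggo$ is already a semidirect product and the dilations are automorphisms of $G$. What we add is that no splitting is needed, and that a single computation covers both infinite and finite time.

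Section \ref{CRF-sec} fixes the notation and Section \ref{contr-sec} contains the computation just described. In Section \ref{conv-sec} we prove the theorem, forward and backward in time (Theorem \ref{main}). We also recover the companion results \cite[Propositions 5.3 and 5.6]{LR} on the normalization by the bracket norm, where no hypothesis on $P_0$ is made.

Section \ref{hol-sec} is a supplement on which nothing else depends. The introduction of \cite{LR} asks for the convergence to be realized by holomorphic maps, whereas the proof there provides smooth ones. We show that holomorphic maps exist in both cases above. This additional statement, unlike the theorem, uses deep results from complex geometry.

\section{Chern-Ricci flow}\label{CRF-sec}

Let $(J,\omega_0)$ be a left-invariant hermitian structure on the simply connected Lie group $G$. Orthogonal complements and norms refer to $g_0=\omega_0(\cdot,J\cdot)$. The Chern-Ricci form is a closed $(1,1)$-form, and by \cite[Proposition 4.1]{Vzz} it is given on $\ggo$ by
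\begin{equation}\label{CRform}
p(X,Y)=\alpha([X,Y]), \qquad \alpha(Z):=\tfrac12\tr(\ad JZ)-\tfrac12\tr(J\ad Z).
\end{equation}
The metric does not appear here, which is why $\omega(t)=\omega_0-2tp$. The {\it Chern-Ricci operator} $P_0$ is symmetric and commutes with $J$. We have $T_\pm=\pm\infty$ exactly when $\pm P_0\leq0$. When $T_+$ (resp.\ $T_-$) is finite, $\Ker(I-2T_\pm P_0)$ is the eigenspace of the largest (resp.\ smallest) eigenvalue of $P_0$.

\subsection*{Brackets}
The Lie brackets $\mu$ on the vector space $\ggo$ for which $J$ is integrable form a closed cone in $\Lambda^2\ggo^*\otimes\ggo$. Let $P_\mu$ be the Chern-Ricci operator of the hermitian Lie algebra $(\mu,J,\omega_0)$. By \eqref{CRform}, it is a homogeneous quadratic polynomial in $\mu$. For $k\in\Gl(\ggo)$ we write
$$
k\cdot\mu:=k\mu(k^{-1}\cdot,k^{-1}\cdot), \qquad k^*\omega_0:=\omega_0(k\cdot,k\cdot).
$$
If $k$ commutes with $J$, then it is an isomorphism from $(\mu,J,k^*\omega_0)$ onto $(k\cdot\mu,J,\omega_0)$. Setting $h(t):=(I-2tP_0)^{1/2}$ and $\mu(t):=h(t)\cdot\lb$, we thus have
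\begin{equation}\label{Pt}
\omega(t)=h(t)^*\omega_0, \qquad P_{\mu(t)}=(I-2tP_0)^{-1}P_0.
\end{equation}
The curve $\mu(t)$ is the bracket flow solution of \cite{L2,LR}; its differential equation will play no role.

\subsection*{Solitons}
As in \cite{L2,LR}, a left-invariant hermitian structure is a {\it Chern-Ricci soliton} if its Chern-Ricci operator equals $cI+\tfrac12(D+D^t)$, with $c\in\RR$ and $D$ a derivation commuting with $J$.

\subsection*{Pointed convergence}
Let $L$ be a connected Lie group with $\dim L=\dim G$. We say that smooth maps $\phi_t:L\to G$ with $\phi_t(e)=e$ are {\it eventually embeddings} if each relatively compact open subset of $L$ is embedded by $\phi_t$ once the parameter is close enough to its limit. A family $(G,J,\omega_t)$ {\it converges in the pointed sense} to $(L,J_L,\omega_L)$ if, for some such maps, $\phi_t^*\omega_t\to\omega_L$ and $\phi_t^*J\to J_L$ (cf.\ \cite[Section 5.1]{L2}). Convergence of tensor fields always means smooth convergence on compact sets.

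\section{Contractions}\label{contr-sec}

Let $\ggo=\hg\oplus\mg$ be a decomposition as a vector space. We denote the projections by $\pi_\hg,\pi_\mg$, or by subscripts, and set
$$
\delta_r:=\pi_\hg+r^{-1}\pi_\mg, \qquad r>0.
$$
In $\delta_r\cdot\lb$, each argument in $\mg$ contributes a factor $r$ and a value in $\mg$ contributes $r^{-1}$. Hence
\begin{equation}\label{Laurent}
\delta_r\cdot\lb=r^{-1}\beta_{-1}+\beta_0+r\beta_1+r^2\beta_2,
\end{equation}
where the skew-symmetric maps $\beta_j$ collect the following components of $\lb$:
$$
\begin{array}{llll}
\beta_{-1}: & \hg\times\hg\to\mg; \qquad & \beta_0: & \hg\times\hg\to\hg, \quad \hg\times\mg\to\mg; \\[3pt]
\beta_2: & \mg\times\mg\to\hg; & \beta_1: & \mg\times\mg\to\mg, \quad \mg\times\hg\to\hg.
\end{array}
$$
So \eqref{Laurent} converges as $r\to\infty$ if and only if $\mg$ is an abelian ideal, and it converges as $r\to0$ if and only if $\hg$ is a subalgebra. In both cases the limit is $\beta_0$, a semidirect product $\hg\ltimes\mg$ with $\mg$ abelian.

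We now lift this convergence to the groups. Let $\theta$ be the left Maurer-Cartan form of $G$, and recall the formula for the differential of the exponential map,
\begin{equation}\label{dexp}
(\exp^*\theta)_X=\int_0^1e^{-u\ad X}(dX)\,du.
\end{equation}

\begin{definition}\label{contr}
Let $L$ be a connected Lie group with Lie algebra $(\ggo,\beta)$ and Maurer-Cartan form $\theta_L$. A family $k_r\in\Gl(\ggo)$ {\it contracts $G$ to $L$} if $k_r\phi_r^*\theta\to\theta_L$ for some maps $\phi_r:L\to G$ which are eventually embeddings.
\end{definition}

In this situation, if $B_r\to B$ in $\Gl(\ggo)$ and $B_r,k_r$ commute with $J$, then
\begin{equation}\label{pointed}
(G,J,(B_rk_r)^*\omega_0)\longrightarrow(L,J,B^*\omega_0) \qquad\mbox{in the pointed sense}.
\end{equation}
Indeed, the pulled-back tensors are $\omega_0(\vartheta_r\cdot,\vartheta_r\cdot)$ and $\vartheta_r^{-1}J\vartheta_r$, where $\vartheta_r:=B_rk_r\phi_r^*\theta\to B\theta_L$. The map $B$ identifies the hermitian Lie algebra of the limit with $(B\cdot\beta,J,\omega_0)$.

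\begin{lemma}\label{key}
The family $\delta_r$ contracts $G$ to a group $L=H\ltimes\mg$ with Lie algebra $(\ggo,\beta_0)$ in each of the following cases:
\begin{itemize}
\item[(a)] $\mg$ is an abelian ideal and $r\to\infty$;
\item[(b)] $\hg$ is a subalgebra and $r\to0$.
\end{itemize}
\end{lemma}

\begin{proof}
In case (a), let $K=\exp\mg$ and $H=G/K$. A connected normal Lie subgroup of a simply connected Lie group is closed and simply connected \cite[Section 3.18]{Vrd}, so $\exp:\mg\to K$ is an isomorphism. The principal bundle $G\to H$ then has a vector group as its fiber, and hence a smooth section $s$ with $s(e)=e$. The adjoint action on $\mg$ descends to a representation $R$ of $H$.

In case (b), let $s:H\to G$ be the inclusion of the connected Lie subgroup with Lie algebra $\hg$, which need not be closed, and let $R$ be its adjoint action on $\ggo/\hg\simeq\mg$.

In both cases, put $\sigma:=s^*\theta$. Then $H$ has Lie algebra $(\hg,\beta_0)$ and Maurer-Cartan form $\sigma_\hg$. Let $L$ be $H\times\mg$ with the product $(x,X)(y,Y)=(xy,R(y)^{-1}X+Y)$. Its Lie algebra is $(\ggo,\beta_0)$, and at the point $(x,X)$,
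$$
\theta_L=\sigma_\hg+dX+[\sigma_\hg,X]_\mg.
$$
Define $\phi_r(x,X):=s(x)\exp(rX)$ and $\eta:=dX+[\sigma,X]$. The product rule and \eqref{dexp} give
\begin{equation}\label{MC}
\phi_r^*\theta=e^{-r\ad X}\sigma+\int_0^re^{-u\ad X}(dX)\,du=\sigma+\int_0^re^{-u\ad X}\eta\,du.
\end{equation}

In case (a), $\eta=dX+[\sigma_\hg,X]$ takes values in $\mg$, where $\ad X$ vanishes. Thus $\phi_r^*\theta=\sigma+r\eta$, and
\begin{equation}\label{exact}
\delta_r\phi_r^*\theta=\theta_L+r^{-1}\sigma_\mg\longrightarrow\theta_L.
\end{equation}
Each $\phi_r$ is a diffeomorphism, being a trivialization of $G\to H$.

In case (b), $\sigma=\sigma_\hg$, and $\phi_r^*\theta=\sigma+r\eta+O(r^2)$ with all derivatives on compact sets. Thus
$$
\delta_r\phi_r^*\theta=\sigma+\eta_\mg+O(r)=\theta_L+O(r)\longrightarrow\theta_L.
$$
It remains to see that the maps $\phi_r(x,X)=\phi_1(x,rX)$ are eventually embeddings. The map $\phi_1$ is injective on $H\times\{0\}$, and it is a local diffeomorphism at these points because $\phi_1^*\theta=\sigma+dX$ there. It therefore embeds a neighborhood of $C\times\{0\}$ for every compact $C\subset H$. Otherwise, pairs of distinct points with equal images would accumulate at a single point of $C\times\{0\}$, contradicting local injectivity. Since $(x,X)\mapsto(x,rX)$ takes any given compact set into such a neighborhood for small $r$, the lemma follows.
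\end{proof}

\section{Convergence}\label{conv-sec}

Fix an endpoint $T=T_\pm$. We attach to it a scale $\tau=\tau(t)$, an orthogonal decomposition $\ggo=\hg\oplus\mg$, a constant $c$ and a condition $(*)$, as follows.

\begin{center}
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|c|c|c|}\hline
 & $T_\pm=\pm\infty$ & $T_\pm$ finite \\ \hline\hline
$\tau$ & $|2t+1|$ & $|T-t|$ \\ \hline
$\hg$ & $\mg^\perp$ & $\Ker(I-2TP_0)$ \\ \hline
$\mg$ & $\Ker P_0$ & $\hg^\perp$ \\ \hline
$c$ & $\mp1$ & $\pm\frac12$ \\ \hline
$(*)$ & $\mg$ is an abelian ideal & $\hg$ is a subalgebra \\ \hline
\end{tabular}
\end{center}

\begin{theorem}[{cf.\ \cite[Proposition 5.7]{LR}}]\label{main}
The brackets $\tau^{1/2}\mu(t)$ converge, as $t\to T$, if and only if $(*)$ holds. In that case the limit $\nu$ is a Chern-Ricci soliton with
$$
(\ggo,\nu)=\hg\ltimes\mg, \qquad \nu(\mg,\mg)=0, \qquad P_\nu|_\hg=cI, \qquad P_\nu|_\mg=0,
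$$
and $(G,J,\omega(t)/\tau)$ converges in the pointed sense, as $t\to T$, to a hermitian Lie group $L$ with hermitian Lie algebra $(\nu,J,\omega_0)$.
\end{theorem}

\begin{remark}
The introduction of \cite{LR} states the case $T_+=\infty$ for $\omega(t)/t$. This doubles the limit metric, so the constant is then $-\frac12$. The value $-1$ belongs to the scale $2t+1$ used in \cite[Proposition 5.7]{LR} and here.
\end{remark}

\begin{proof}
Put $r=\tau^{1/2}$ and factor $r^{-1}h(t)=A(t)\delta_r$. The operator $A(t)$ is positive, commutes with $J$ and preserves $\hg$ and $\mg$. Relative to $\hg\oplus\mg$,
$$
A(t)^2=\frac{I-2tP_0}{\tau}\oplus(I-2tP_0)\longrightarrow
\begin{cases}
(\mp P_0)\oplus I, & T=\pm\infty,\\
|T|^{-1}I\oplus(I-2TP_0), & T\mbox{ finite}.
\end{cases}
$$
Both limits are positive definite, so $A(t)\to A$ in $\Gl(\ggo)$. By \eqref{Laurent},
\begin{equation}\label{rmu}
r\mu(t)=A(t)\cdot\left(r^{-1}\beta_{-1}+\beta_0+r\beta_1+r^2\beta_2\right),
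\end{equation}
and by \eqref{Pt}, whether or not $(*)$ holds,
\begin{equation}\label{Plim}
P_{r\mu(t)}=\tau(I-2tP_0)^{-1}P_0\longrightarrow c\,\pi_\hg.
\end{equation}

Now $r\to\infty$ if $T$ is infinite and $r\to0$ if $T$ is finite. Hence \eqref{rmu} converges precisely under $(*)$, and its limit $\nu=A\cdot\beta_0$ is a semidirect product $\hg\ltimes\mg$ with $\mg$ abelian. In particular, $\pi_\mg$ is a derivation of $\nu$, and it commutes with $J$. By \eqref{Plim}, $P_\nu=c\pi_\hg=cI-c\pi_\mg$, so $\nu$ is a soliton. Finally, $\omega(t)/\tau=(A(t)\delta_r)^*\omega_0$, and the pointed convergence follows from Lemma \ref{key} and \eqref{pointed}.
\end{proof}

The derivation $\pi_\mg$ integrates to the holomorphic automorphisms $m_a(x,X):=(x,aX)$ of $L$, $a>0$. The CRF starting at the limit metric $\omega_L$ is therefore the self-similar solution $a^{-2}m_a^*\omega_L$, with $a=(1-2ct)^{-1/2}$.

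When $(*)$ fails, another term of \eqref{rmu} dominates. This gives the remaining convergence results of \cite{LR}.

\begin{proposition}[{cf.\ \cite[Propositions 5.3 and 5.6]{LR}}]\label{norm}
Let $\ggo$ be nonabelian. As $t\to T$, the brackets $\mu(t)/|\mu(t)|$ converge to a nonabelian Chern-Ricci soliton $\lambda$, and $(G,J,|\mu(t)|^2\omega(t))$ converges in the pointed sense to a hermitian Lie group with hermitian Lie algebra $(\lambda,J,\omega_0)$. Moreover:
\begin{itemize}
\item[(i)] If $(*)$ holds, then $\lambda=\nu/|\nu|$ and $P_\lambda=c|\nu|^{-2}\pi_\hg\neq0$.
\item[(ii)] If $(*)$ fails and $T$ is infinite, then $P_\lambda=0$ and $(\ggo,\lambda)=\mg\ltimes\hg$, with $\hg$ an abelian ideal.
\item[(iii)] If $(*)$ fails and $T$ is finite, then $P_\lambda=0$ and $\lambda$ is $2$-step nilpotent, with $\mg$ central.
\end{itemize}
\end{proposition}

\begin{remark}\label{ker}
The case where $\Ker P_0$ is not a subalgebra, also listed in \cite[Proposition 5.6]{LR}, never occurs. Indeed, for $X,Y\in\Ker P_0$ the identity $dp(X,Y,\cdot)=0$ reads $p([X,Y],\cdot)=0$.
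\end{remark}

\begin{proof}
Let $j=0,1,-1$ in cases (i), (ii), (iii), respectively. In (i) we have $\hg\ne0$, since $\ggo$ is nonabelian, so $P_\nu\neq0$ and hence $\beta_0\neq0$. In (ii), $\beta_2=0$ by Remark \ref{ker}, so $\beta_1\neq0$. In (iii), $\beta_{-1}\neq0$. Thus \eqref{rmu} gives, in every case,
$$
r^{1-j}\mu(t)\longrightarrow A\cdot\beta_j\neq0.
$$
Therefore $\lambda=A\cdot\beta_j/|A\cdot\beta_j|$, and its structure is read off from the definition of $\beta_j$. If $j\neq0$, then $|r\mu(t)|\to\infty$, and dividing \eqref{Plim} by $|r\mu(t)|^2$ gives $P_\lambda=0$.

For the pointed convergence, write
$$
|\mu(t)|\,h(t)=\left(|r^{1-j}\mu(t)|\,A(t)\right)k_r, \qquad k_r:=r^j\delta_r.
$$
By \eqref{pointed}, it suffices to show that $k_r$ contracts $G$ to a group with Lie algebra $(\ggo,\beta_j)$. For $j=0$ this is Lemma \ref{key}. For $j=1$ it is Lemma \ref{key}(b), with $\hg$ and $\mg$ interchanged and $1/r$ in place of $r$.

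For $j=-1$ we have $k_r^{-1}\to0$ and $k_r\cdot\lb\to\beta_{-1}$, and we use exponential coordinates, as in \cite{L1}. Let $L$ be the simply connected nilpotent group with Lie algebra $(\ggo,\beta_{-1})$, identified with $\ggo$ by its exponential map. The maps $\phi_r(X):=\exp_G(k_r^{-1}X)$ are eventually embeddings. The form $k_r\phi_r^*\theta$ is the right-hand side of \eqref{dexp} computed with the bracket $k_r\cdot\lb$, so it converges to $\theta_L$.
\end{proof}

\section{Holomorphic embeddings}\label{hol-sec}

We now go beyond what is proved in \cite{LR} and make the maps in Theorem \ref{main} holomorphic. The following results are used in this section only.

\begin{itemize}
\item[(A)] A connected homogeneous K\"ahler manifold is a holomorphic fiber bundle over a homogeneous bounded domain, whose fiber, with the induced metric, is the product of a flat and a compact simply connected homogeneous K\"ahler manifold \cite{DN}. A homogeneous bounded domain is biholomorphic to a Siegel domain \cite{VGP}, which is convex, hence Stein and contractible.

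\item[(B)] On a Stein manifold, $H^1$ of any coherent analytic sheaf vanishes (Cartan's Theorem B).

\item[(C)] A Stein submanifold of a complex manifold has a neighborhood biholomorphic to a neighborhood of the zero section in its normal bundle, by a map which is the identity on the submanifold \cite{Siu}.
\end{itemize}

\begin{proposition}\label{hol}
Assume $(*)$. The group $L$ in Theorem \ref{main} is contractible. The convergence can be realized by biholomorphisms $L\to G$ if $T$ is infinite, and by holomorphic embeddings of open sets exhausting $L$ if $T$ is finite.
\end{proposition}

\begin{proof}
We keep the notation of Lemma \ref{key} and give $H$ the complex structure $J|_\hg$. We first show that $H$ is Stein and contractible. If $T$ is infinite, then $\alpha|_\mg=0$, because for $Z\in\mg$ both operators in \eqref{CRform} have square zero. So in both cases $p=\alpha\circ\beta_0$ on $\hg\times\hg$. Since $P_0|_\hg$ is definite, $H$ carries a K\"ahler form $\Omega=d\gamma$ with $\gamma$ left-invariant, and hence bounded.

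A standard argument with bounded primitives (cf.\ \cite{Grm}) now shows that the fiber $\Sigma$ in (A) is a point. Suppose that it has complex dimension $l\geq1$. It is complete and has polynomial volume growth, so $f=e^{-\varepsilon\operatorname{dist}(o,\cdot)}$ is integrable on it for $o\in\Sigma$ and any $\varepsilon>0$. As $|df|\leq\varepsilon f$, Stokes' theorem gives
$$
\int_\Sigma f\,\Omega^l=-\int_\Sigma df\wedge\gamma\wedge\Omega^{l-1}\leq C\varepsilon\int_\Sigma f\,\Omega^l,
$$
with $C$ independent of $\varepsilon$, which is absurd for small $\varepsilon$. Thus $H$ is Stein and contractible by (A), and $L$ is contractible.

Let $T$ be infinite. If the section $s$ is holomorphic, then the form \eqref{exact} is complex linear, and so $\phi_r$ is a biholomorphism. It therefore suffices to find a holomorphic section of the holomorphic submersion $G\to H$; a left translation by an element of $K$ then gives $s(e)=e$. For $\mg$-valued functions $X$ on $H$, set
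$$
\nabla X:=dX+[\theta_H,X], \qquad (\bar\partial X)(Y):=\tfrac12\left(\nabla_YX+J\nabla_{JY}X\right).
$$
If $s$ is a local holomorphic section, then $(s\exp X)^*\theta=s^*\theta+\nabla X$ by \eqref{MC}, so $s\exp X$ is holomorphic if and only if $\bar\partial X=0$. The obstruction to gluing local holomorphic sections thus lies in $H^1(H,\mathcal E)$, where $\mathcal E$ is the sheaf $\Ker\bar\partial$. The integrability of $J$ implies that $\bar\partial$ commutes with $J|_\mg$, so it obeys the Leibniz rule for complex functions. The functions $x\mapsto R(x)^{-1}X_0$, $X_0\in\mg$, are $\nabla$-parallel and span $\mg$ at each point, so they provide local complex frames annihilated by $\bar\partial$. Hence $\mathcal E$ is a locally free $\mathcal O_H$-module of finite rank, and the obstruction vanishes by (B).

Let $T$ be finite. Near $H\times\{0\}$, the tensor $\phi_1^*J$ is a complex structure for which $H\times\{0\}$ is a Stein submanifold. Its holomorphic normal bundle $N$ is $H\times\mg$ as a smooth vector bundle; let $J_N$ be the complex structure of the total space. By (C), there is a map $F$ between neighborhoods of $H\times\{0\}$ which fixes this set pointwise and is a biholomorphism from $J_N$ to $\phi_1^*J$. After composing with a holomorphic bundle automorphism of $N$, we may assume that $dF$ induces the identity on $N$. By Taylor's formula, $F_r:=m_r^{-1}Fm_r$ then tends to the identity smoothly on compact sets as $r\to0$. The maps
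$$
\psi_r:=\phi_r\circ F_r=\phi_1\circ F\circ m_r
$$
are therefore defined on, and embed, any given relatively compact open set for small $r$. They satisfy $\delta_r\psi_r^*\theta=F_r^*(\delta_r\phi_r^*\theta)\to\theta_L$, so they realize the convergence in Theorem \ref{main}. Finally, $\psi_r^*J=J_N$ for all $r$, and letting $r\to0$ shows that $J_N$ is the complex structure of $L$. Thus the $\psi_r$ are holomorphic.
\end{proof}

\end{document}
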